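\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Silent Orbits from Poncelet Triangles and Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koval and Vig proved that every ellipse can be approximated by strictly convex domains whose wave trace has any prescribed finite smoothness near some point of the length spectrum. We give a short proof of their theorem. Whatever the smoothness, it uses only four periodic orbits, which are iterates of two triangles and two quadrilaterals. After a rescaling of the frequency, the cancellation equations become a small perturbation of a diagonal linear system. All other orbits of the same length are removed by Sard's theorem. One further step makes the wave trace $C^\infty$ near that length, so the Poisson relation is a strict inclusion for domains arbitrarily close to any ellipse.
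\end{abstract}

\maketitle

\section{Main results}

A string of length $\pi$ with fixed ends vibrates at the frequencies $1,2,3,\dots$, and Poisson summation gives
\[
\sum_{k\ge1}\cos kt=-\frac12+\pi\sum_{j\in\Z}\delta(t-2\pi j).
\]
Each round trip along the string thus reveals its length through a singularity. To ask whether the same is true of a drum, let $\Omega\subset\R^2$ be a smooth bounded domain which is strictly convex, meaning that its boundary has positive curvature. Write $\lambda_j^2$ for its Dirichlet eigenvalues and
\[
w_\Omega(t)=\sum_{j\ge1}\cos t\lambda_j
\]
for its wave trace. By the \emph{Poisson relation} \cite{AM}, the singularities of $w_\Omega$ in $t>0$ lie in the closure of the length spectrum, the set of lengths of periodic billiard orbits. Koval and Vig discovered that the converse can fail to any finite order. Our purpose is to give a simple proof of their result.

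\begin{theo}[\cite{KV}]\label{main}
Let $\E_e$ be an ellipse of eccentricity $e\in[0,1)$ and let $N\in\N$. Every $C^\infty$ neighborhood of $\E_e$ contains a strictly convex domain $\Omega$ with a periodic billiard orbit, of length $L$ say, such that $w_\Omega$ is of class $C^N$ near $L$.
\end{theo}

Here domains are close if their boundaries have $C^\infty$-close parametrizations. Their curvature functions are then close as well, which is the convention of \cite{KV}. A short supplement to the proof settles the case $N=\infty$, which is left open there.

\begin{theo}\label{infinite}
Theorem \ref{main} remains true with $C^\infty$ in place of $C^N$.
\end{theo}

\subsection{Wave invariants}
Suppose that $L>0$ satisfies the following condition.
\begin{itemize}
\item[$(\ast)$] $L$ is not a multiple of $|\partial\Omega|$, and the periodic orbits of length $L$ are finite in number and nondegenerate.
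\end{itemize}
Let $\rho$ be a real cutoff with small support which equals $1$ near $L$. The trace formula, recalled in Section \ref{sec:trace}, gives an expansion
\begin{equation}\label{expansion}
\int e^{i\lambda t}\rho(t)w_\Omega(t)\,dt\sim e^{i\lambda L}\sum_{j\ge0}\Big(\sum_{\gamma}B_{\gamma,j}\Big)\lambda^{-j},\qquad\lambda\to+\infty,
\end{equation}
where $\gamma$ runs over the orbits of length $L$. We call $B_{\gamma,j}\in\C$ the \textbf{wave invariants} of $\gamma$; in our normalization they include the Maslov factor. If
\begin{equation}\label{goal}
\sum_\gamma B_{\gamma,j}=0,\qquad 0\le j\le N+1,
\end{equation}
then the Fourier transform of the real distribution $\rho w_\Omega$ is $O(|\lambda|^{-N-2})$ in both directions, and so $\rho w_\Omega\in C^N$. It is therefore enough to arrange $(\ast)$ and \eqref{goal}.

\subsection{Outline of the proof}
There are three steps.

\medskip\noindent\textbf{Step 1.}
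After a slight change of eccentricity, the billiard triangles and quadrilaterals of the ellipse have commensurable perimeters. Suitable iterates of them have the same length $L$ and enter the trace formula with opposite signs.

\medskip\noindent\textbf{Step 2.}
We keep two triangles and two quadrilaterals, and deform the ellipse by an amount $\eps$ near one vertex of each. Every one of them contributes an integral in a single variable, with phase $L+\eps\psi$. In terms of the frequency $\eps\lambda$, this integral has a regular limit as $\eps\to0$, and we choose the deformation so that the limit is a Gaussian integral of a polynomial. The implicit function theorem then solves \eqref{goal}.

\medskip\noindent\textbf{Step 3.}
We push the boundary outward, keeping it fixed to infinite order at the fourteen chosen vertices. For almost every size of the push, no other orbit has length $L$.

\subsection{Structure of the paper}
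Section \ref{sec:background} discusses earlier work and Section \ref{sec:prelim} collects classical material. Section \ref{sec:maslov} reduces the contribution of an orbit to one variable. Step 1 is carried out in Section \ref{sec:resonance}, and the two lemmas behind Step 3 are in Section \ref{sec:stray}. Section \ref{sec:proof} contains Step 2 and completes the proof of Theorem \ref{main}. Section \ref{sec:infinite} is needed only for Theorem \ref{infinite}.

\section{Background}\label{sec:background}

\subsection{Trace formulae}
The expansion \eqref{expansion} is due to Guillemin and Melrose \cite{GM}; see also \cite{PS}. Its description by boundary integrals with the length functional as phase goes back to Balian and Bloch \cite{BB}, and was made rigorous by Zelditch \cite{Zel04}. The reduction to the boundary that we use follows Hezari and Zelditch \cite{HZ} and Eswarathasan, Polterovich and Toth \cite{EPT}. Integrals in one variable whose phase is the length of a billiard loop were introduced by Marvizi and Melrose \cite{MM}. The first variation of that phase is known in dynamics as the subharmonic Melnikov potential; see \cite{PR} for ellipses.

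\subsection{Earlier work on cancellations}
We take the overall plan from Koval and Vig \cite{KV}. They start from two families of orbits of equal length in an ellipse, whose numbers of reflections differ by $2$ modulo $4$. They realize the four phases $\pm1,\pm i$ by deforming near one vertex of each selected orbit. They also identify the problem of \emph{stray orbits}, that is, unselected orbits of length $L$, including those which reflect only at selected vertices.

Each part of the plan is carried out differently here, and no result of \cite{KV} is used. There, the two families consist of primitive orbits and are found through the asymptotics of Mather's $\beta$-function. The theorem does not require primitivity, and with iterates one only needs a ratio of two perimeters to be rational. The cancellation in \cite{KV} uses a number of orbits growing with $N$, and rests on the Feynman diagram computation of nearly degenerate wave invariants in \cite{KKV}. Our rescaling makes that computation unnecessary. Finally, the longest part of \cite{KV} follows each possible stray orbit through a carefully built deformation, using elliptic functions and action angle coordinates. We use a transversality argument instead, of the kind familiar from the genericity theorems of Petkov and Stoyanov \cite{PS}.

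Theorem \ref{infinite} uses the linear dependence of a wave invariant on the highest derivative of the boundary that it contains. This idea is central to Zelditch's inverse results \cite{Zel04,Zel09}. The introduction of \cite{KKV} reports work in progress by Hezari and Zelditch on infinite order cancellations between pairs of bouncing ball orbits. We have not seen that work.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The length functional}
All our domains contain the origin. Let $x(s)$ be a regular parametrization of $\partial\Omega$ and let $\nu(s)$ be the outward unit normal. The function
\[
\LL(S)=\sum_{l\in\Z/n\Z}|x(s_{l+1})-x(s_l)|,\qquad S=(s_1,\dots,s_n),
\]
is smooth where consecutive points are distinct. Its critical points there are the periodic orbits with $n$ reflections. We identify orbits that differ only in starting point or direction, and write $S_\gamma$ for a critical point representing $\gamma$. The orbit is \textbf{nondegenerate} if the Hessian of $\LL$ at $S_\gamma$ is invertible.

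Let $\theta_l\in[0,\pi/2)$ be the angle between the orbit and the normal at its $l$th vertex. The gradient of the length with respect to that vertex is $2\cos\theta_l\,\nu(s_l)$. Hence, when the boundary depends on a parameter,
\begin{equation}\label{variation}
\dot\LL(S_\gamma)=2\sum_l\cos\theta_l\,\langle\dot x(s_l),\nu(s_l)\rangle .
\end{equation}

\subsection{Poncelet polygons}
Normalize $\E_e$ to have semiaxes $1$ and $\sqrt{1-e^2}$. We use the following classical form of Poncelet's theorem; see \cite[\S17.6]{Ber} and \cite[Chapter 4]{Tab}. For each $q\ge3$, every point of $\partial\E_e$ is a vertex of exactly one inscribed convex $q$-gon of the maximal possible perimeter $L_q(e)$. These \textbf{Poncelet $q$-gons} are billiard orbits, and they are all circumscribed about one confocal ellipse. In particular, the map from a vertex to the next is an orientation preserving diffeomorphism of $\partial\E_e$.

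\begin{lemm}\label{hessian}
At any iterate of a Poncelet polygon, the Hessian of $\LL$ with respect to $s_2,\dots,s_n$ is negative definite.
\end{lemm}

\begin{proof}
In arclength, the full Hessian $H$ is cyclic tridiagonal, with off-diagonal entries $b_l=\cos\theta_l\cos\theta_{l+1}/|x(s_{l+1})-x(s_l)|>0$. Moving the polygon in its family gives a curve of critical points. Its velocity $h$ has positive entries and satisfies $Hh=0$. Using this equation to eliminate the diagonal of $H$, we find
\[
\langle Hv,v\rangle=-\sum_l b_lh_lh_{l+1}\Big(\frac{v_{l+1}}{h_{l+1}}-\frac{v_l}{h_l}\Big)^2 .
\]
This is negative if $v_1=0$ and $v\ne0$.
\end{proof}

\subsection{The Balian-Bloch-Zelditch trace formula}\label{sec:trace}

\begin{theo}\label{trace}
Under condition $(\ast)$, the expansion \eqref{expansion} holds. If $\gamma$ has $n$ reflections, then $e^{i\lambda L}\sum_jB_{\gamma,j}\lambda^{-j}$ is the stationary phase expansion at $S_\gamma$ of
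\begin{equation}\label{BB}
(-1)^ne^{-i\pi n/4}\Big(\frac{\lambda}{2\pi}\Big)^{n/2}\int e^{i\lambda\LL(S)}\sum_{k\ge0}A_k(S)\lambda^{-k}\,dS .
\end{equation}
Here $A_0>0$, and $A_k(S)$ is a smooth function of the $(k+1)$-jets of $x$ at $s_1,\dots,s_n$. This function is determined by $k$, $n$ and the relabelings that fix $S_\gamma$, and does not otherwise depend on the domain.
\end{theo}

We use \eqref{BB} to define $B_{\gamma,j}$ for every nondegenerate orbit, whether or not $(\ast)$ holds. It depends only on the jets of the boundary at the vertices of $\gamma$.

Theorem \ref{trace} is the trace formula of \cite{GM} in the form given to it in \cite[Theorem 1.1]{Zel04} and \cite[Section 4]{KKV}. Since the sign and the dependence on the domain matter to us, we include a derivation from two standard facts about the Dirichlet wave equation.

\begin{enumerate}
\item In a strictly convex domain, singularities travel only along billiard trajectories and along the boundary (\cite{AM}, \cite[Chapter 24]{Hor}).
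\item Transversal reflection is described to all orders by geometric optics (\cite{GM}, \cite[\S24.2]{Hor}). Microlocally, the outward normal derivative of an incoming or an outgoing wave is a pseudodifferential operator applied to its boundary values. Let $R$ be the first of these operators minus the second. A wave arriving with boundary values $v$, added to its reflection, then has normal derivative $Rv$.
\end{enumerate}
At frequency $\lambda$, the two operators in (2) are found by factoring $\Delta+\lambda^2$ in boundary normal coordinates. The resulting symbol of $R$ is $\lambda\sum_k r_k\lambda^{-k}$. Here $r_0=2i\cos\theta$, and $r_k$ is a universal smooth function of the direction of the ray and of $\kappa,\dots,\kappa^{(k-1)}$, where $\kappa$ is the curvature.

\begin{proof}[Proof of Theorem \ref{trace}]
Let $\Lambda$ send Dirichlet data on $\R\times\partial\Omega$ to the normal derivative of the forward solution of the wave equation. For $t>0$ its kernel is
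\[
\Lambda(t,x,x')=-\sum_j\lambda_j^{-1}\sin(t\lambda_j)\,\partial_\nu u_j(x)\,\partial_\nu u_j(x'),
\]
where the $u_j$ are real orthonormal eigenfunctions. Rellich's identity \cite{Rel} states that $\int_{\partial\Omega}\langle x,\nu\rangle(\partial_\nu u_j)^2|dx|=2\lambda_j^2$. Therefore
\begin{equation}\label{rellich}
2w_\Omega'(t)=\int_{\partial\Omega}\langle x,\nu\rangle\,\Lambda(t,x,x)\,|dx| .
\end{equation}
By (1) and $(\ast)$, microlocalizing $\Lambda$ to the orbits of length $L$ changes the right side by a function that is smooth near $L$. This leaves one term for each orbit with a choice of starting vertex and direction.

Let $G$ denote integration over the boundary against the free Green's function
\[
\tfrac i4H_0^{(1)}(\lambda d)\sim e^{i\pi/4}(8\pi\lambda d)^{-1/2}e^{i\lambda d}(1+\cdots),\qquad d=|x-x'|,
\]
where the dots are a series in $(\lambda d)^{-1}$. By Green's formula, the reflected wave in (2) is $GRv$. Its boundary values are $-v$, so Dirichlet data $f$ launch the wave $-GRf$. Following this wave along $n$ links gives, microlocally,
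\[
\Lambda=-R(GR)^n .
\]
Each $G$ here joins two disjoint arcs, so the expansion of the Hankel function applies. The usual expansion for a pseudodifferential operator acting on an oscillating function shows that $GR$ has kernel
\[
-e^{-i\pi/4}\Big(\frac\lambda{2\pi}\Big)^{1/2}e^{i\lambda d}\,\big(d^{-1/2}\cos\theta+\cdots\big),
\]
where the coefficient of $\lambda^{-k}$ is a universal smooth function of the $(k+1)$-jets of the two arcs. The remaining factor $R$ preserves this structure and multiplies the leading term by $2i\lambda\cos\theta$. On the left of \eqref{rellich}, the Fourier transform turns $2\partial_t$ into $-2i\lambda$. Dividing by this factor gives \eqref{BB}, with leading amplitude, in arclength,
\[
\langle x(s_1),\nu(s_1)\rangle\cos\theta_1\prod_l\frac{\cos\theta_l}{|x(s_{l+1})-x(s_l)|^{1/2}}>0 .
\]
After relabeling the variables, the terms belonging to one orbit have the same phase and critical point, and we add their amplitudes.
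\end{proof}

\section{Loop functions and Maslov factors}\label{sec:maslov}

Let $\gamma$ be an iterate of a Poncelet polygon, with $n$ reflections, length $L$ and first vertex $x(0)$. Consider a smooth family of domains close to the ellipse and including it. By Lemma \ref{hessian} and the implicit function theorem, for $s$ near $0$ the function $\LL(s,\cdot)$ of the last $n-1$ variables has a unique critical point near $\gamma$. Its critical value $\Phi(s)$ is the \textbf{loop function}. The critical points of $\Phi$ correspond to the periodic orbits near $\gamma$, and such an orbit is nondegenerate exactly when $\Phi''\neq0$. For the ellipse itself, $\Phi\equiv L$.

\begin{prop}\label{onevariable}
Localized near $S_\gamma$, the integral \eqref{BB} has the same asymptotic expansion as
\begin{equation}\label{loop}
i^ne^{i\pi/4}\lambda^{1/2}\int e^{i\lambda\Phi(s)}\sum_{k\ge0}a_k(s)\lambda^{-k}\,ds,\qquad a_0>0 .
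\end{equation}
The functions $\Phi$ and $a_k$ are smooth in $s$ and in the parameters of the family, also at the ellipse.
\end{prop}

\begin{proof}
Apply stationary phase with parameters \cite[Theorem 7.7.6]{Hor} in the variables $s_2,\dots,s_n$. By Lemma \ref{hessian} the signature is $-(n-1)$, and $(-1)^ne^{-i\pi n/4}e^{-i\pi(n-1)/4}=i^ne^{i\pi/4}$.
\end{proof}

\section{Resonances between triangles and quadrilaterals}\label{sec:resonance}

\begin{lemm}\label{resonance}
For a dense set of $e\in(0,1)$ there are positive integers $m_3,m_4$ such that $m_3L_3(e)=m_4L_4(e)$ and $m_3\equiv2\pmod4$.
\end{lemm}

\begin{proof}
The Poncelet $q$-gon with a vertex at $(1,0)$ is a unique maximizer, so it depends continuously on $e$. By Lemma \ref{hessian} and the analytic implicit function theorem, $L_q$ is analytic on $(0,1)$.

As $e\to0$, the ratio $L_3/L_4$ tends to its value $3\sqrt3/(4\sqrt2)\ne1$ for the disc. As $e\to1$ it tends to $1$, because $4\le L_q(e)\le|\partial\E_e|\to4$. Being analytic, the ratio is thus nonconstant on every interval. On every interval it therefore takes a value $m_4/m_3$ with $m_3\equiv2\pmod 4$, since such fractions are dense.
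\end{proof}

Since $\E_e$ depends smoothly on $e\in[0,1)$, it suffices to prove both theorems for these eccentricities. We fix one of them and put
\[
L=m_3L_3(e)=m_4L_4(e).
\]
The $m_q$-th iterate of a Poncelet $q$-gon has length $L$ and $n=qm_q$ reflections. In \eqref{loop} we thus have
\begin{equation}\label{signs}
i^n=-1\quad\text{for triangles},\qquad i^n=1\quad\text{for quadrilaterals}.
\end{equation}

\section{Removing stray orbits}\label{sec:stray}

\subsection{Choice of the four polygons}

\begin{lemm}\label{selection}
There are two Poncelet triangles and two Poncelet quadrilaterals with pairwise disjoint vertex sets, whose union $V$ has the following property. Every periodic orbit of $\E_e$ with all its vertices in $V$ is an iterate of one of the four polygons.
\end{lemm}

\begin{proof}
Only countably many periodic orbits pass through a given boundary point. Indeed, launch a trajectory from it at an angle $\varphi\in(0,\pi)$ to the tangent. The total arclength by which it advances in $k$ bounces is a positive analytic function of $\varphi$ that tends to $0$ with $\varphi$. This function is nonconstant, so it equals a multiple of $|\partial\E_e|$ for only countably many $\varphi$.

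Choose the polygons one at a time. Let each avoid the endpoints of the axes, and all vertices of periodic orbits through a vertex chosen earlier. This excludes only countably many polygons at each stage.

A periodic orbit with vertices in $V$ now has all of them on a single polygon. If it contains a side of that polygon, it is an iterate of the polygon. Otherwise it runs back and forth along a diagonal of a quadrilateral. That diagonal is then normal to the ellipse at both ends. As $e>0$, it is an axis, which we have excluded.
\end{proof}

We fix these polygons and denote their iterates of length $L$ by $\gamma_3^+,\gamma_3^-$ and $\gamma_4^+,\gamma_4^-$.

\subsection{An application of Sard's theorem}

\begin{lemm}\label{sard}
Let $\Omega$ be a smooth strictly convex domain whose boundary is tangent to $\partial\E_e$ at every point of $V$. Then there are arbitrarily $C^\infty$-small deformations of $\Omega$, agreeing with it to infinite order at $V$, for which $L$ is not a multiple of the perimeter and the only periodic orbits of length $L$ are $\gamma_3^\pm,\gamma_4^\pm$.
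\end{lemm}

\begin{proof}
Choose $g\in C^\infty(\partial\Omega)$ that is positive off $V$ and vanishes to infinite order on $V$. For $z$ in a small interval around $0$, let $\Omega_z$ be bounded by $x+zg\nu$. It is strictly convex, and its normal $\nu_z$ satisfies $\langle\nu,\nu_z\rangle>0$. The perimeter has derivative $\int\kappa g\,|dx|>0$ at $z=0$, so $L$ is not a multiple of it for small $z\ne0$.

For $n\ge2$, let $\LL(S,z)$ be the length functional of $\Omega_z$ on $n$-tuples with distinct consecutive points. The set
\[
Z_n=\{(S,z):\LL(S,z)=L,\ \partial_z\LL(S,z)\ne0\}
\]
is a smooth hypersurface. Suppose $S$ is an orbit of length $L$ in $\Omega_z$ with a vertex outside $V$. By \eqref{variation} we have $\partial_z\LL>0$, so $(S,z)\in Z_n$. Since $\partial_S\LL=0$, the tangent space of $Z_n$ at this point is $\{dz=0\}$. Hence $z$ is a critical value of the projection $Z_n\to\R$.

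By Sard's theorem, these critical values, taken over all $n$, form a null set. So for almost every small $z$, each orbit of length $L$ in $\Omega_z$ has all its vertices in $V$. By tangency it is also an orbit of $\E_e$, and Lemma \ref{selection} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The deformation}
Our parameters are a small number $\eps$ and a small vector $c=(c_j^+,c_j^-)_{0\le j\le N+1}\in\R^{2N+4}$. Attach to the four orbits the polynomials
\[
p_{\gamma_3^\pm}(y)=1+\sum_{j=0}^{N+1}c_j^\pm y^{2j},\qquad p_{\gamma_4^\pm}(y)=1 .
\]
Let $\gamma=\gamma_q^\pm$ be one of them, and let $s$ be arclength on the ellipse measured from its first vertex. Write $\alpha(s)>0$ for the amplitude $a_0$ in \eqref{loop} for the undeformed ellipse. Write $\theta(s)$ for the angle of reflection at $x(s)$ of the Poncelet $q$-gon through that point. The conditions
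\begin{equation}\label{coordinate}
p_\gamma(y)\,dy=\alpha(s)\,ds,\qquad y=0\ \text{ at }\ s=0,
\end{equation}
define a coordinate $y=y(s,c)$ near the vertex, depending smoothly on $c$. There we set
\begin{equation}\label{mu}
\mu_c(s)=\pm\frac{\chi(s)\,y(s,c)^2}{2m_q\cos\theta(s)},
\end{equation}
with the sign of the label of $\gamma_q^\pm$. The cutoff $\chi$ equals $1$ near $0$, and is so narrow that the four supports are disjoint and contain no other point of $V$. Elsewhere we set $\mu_c=0$.

Let $\Omega_{\eps,c}$ be bounded by $x+\eps\mu_c\nu$, where $x$ and $\nu$ refer to the ellipse. Since $\mu_c$ and its derivative vanish on $V$, the four orbits remain orbits of length $L$ in $\Omega_{\eps,c}$.

\subsection{Rescaling the frequency}
The loop function of $\gamma$ is identically $L$ when $\eps=0$. Hence
\[
\Phi=L+\eps\,\psi(s,\eps,c)
\]
with $\psi$ smooth. Since $\gamma$ persists with the same length, $\psi=\partial_s\psi=0$ at $s=0$. As $\Phi$ is a critical value of $\LL(s,\cdot)$, its $\eps$-derivative at $\eps=0$ is given by \eqref{variation}. For small $s$, the iterated Poncelet polygon through $x(s)$ meets the support of $\mu_c$ only at $x(s)$, and it does so $m_q$ times. Thus
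\begin{equation}\label{psi}
\psi(s,0,c)=2m_q\cos\theta(s)\,\mu_c(s)=\pm y^2 .
\end{equation}
It follows that $s=0$ is a nondegenerate critical point of $\psi$ for all small $(\eps,c)$. In particular, $\gamma$ is nondegenerate when $\eps>0$.

For $\eps>0$, substitute $\lambda=\tau/\eps$ in Proposition \ref{onevariable}. This gives
\begin{equation}\label{rescaled}
\sum_{j\ge0}\eps^{j+1/2}B_{\gamma,j}\,\tau^{-j}\sim i^ne^{i\pi/4}\tau^{1/2}\int e^{i\tau\psi}\sum_{k\ge0}\eps^ka_k\,\tau^{-k}\,ds .
\end{equation}
On the right, the phase and amplitudes are smooth, and the critical point is nondegenerate, for $(\eps,c)$ in a full neighborhood of $(0,0)$. The stationary phase coefficients are therefore smooth there. In other words, \emph{$\eps^{j+1/2}B_{\gamma,j}$ extends smoothly across $\eps=0$.}

At $\eps=0$ only the term $k=0$ survives. By \eqref{coordinate} and \eqref{psi}, the integral in \eqref{rescaled} becomes $\int e^{\pm i\tau y^2}p_\gamma(y)\,dy$. Its expansion is read off from the Gaussian moments
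\begin{equation}\label{gauss}
\tau^{1/2}\int e^{\pm i\tau y^2}y^{2j}\,dy=\Gamma\big(j+\tfrac12\big)\,e^{\pm i\pi(2j+1)/4}\,\tau^{-j}.
\end{equation}

\subsection{Solving the cancellation equations}
Define a smooth map $F$ from a neighborhood of $(0,0)$ to $\C^{N+2}$ by
\[
F_j(\eps,c)=\eps^{j+1/2}\big(B_{\gamma_3^+,j}+B_{\gamma_3^-,j}+B_{\gamma_4^+,j}+B_{\gamma_4^-,j}\big),\qquad0\le j\le N+1,
\]
using the extension just described. By \eqref{signs}, at $\eps=0$ the quadrilaterals cancel the term $1$ in the polynomials of the triangles. By \eqref{gauss}, what remains is
\[
F_j(0,c)=-\Gamma\big(j+\tfrac12\big)\big(i^{j+1}c_j^++i^{-j}c_j^-\big).
\]
One of the numbers $i^{j+1}$, $i^{-j}$ is real and the other is imaginary. So $F(0,\cdot)$ is a real linear isomorphism $\R^{2N+4}\to\C^{N+2}$. The implicit function theorem yields a smooth curve $c(\eps)$ with $c(0)=0$ and $F(\eps,c(\eps))=0$.

As $\eps\to0^+$, we have $\eps\mu_{c(\eps)}\to0$ in $C^\infty$. Thus $\Omega_{\eps,c(\eps)}$ is strictly convex and as close to $\E_e$ as we wish. In it the four orbits are nondegenerate, and their invariants sum to zero for $0\le j\le N+1$.

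Finally, apply Lemma \ref{sard} to this domain. The jets at $V$ do not change, so neither do the Hessians and the invariants of the four orbits. The new domain satisfies $(\ast)$ and \eqref{goal}, and its wave trace is $C^N$ near $L$. \qed

\section{Proof of Theorem \ref{infinite}}\label{sec:infinite}

We cancel the remaining invariants one at a time, as in the proof of Borel's lemma. Let $x+\mu\nu$ be a deformation of the ellipse with the same $2$-jets at $V$ as $\Omega_{\eps,c(\eps)}$.

\begin{lemm}\label{top}
For each of the four orbits, $B_{\gamma,j}$ depends only on the $(2j+2)$-jets of $\mu$ at the vertices of $\gamma$. For $j\ge1$, adding $z s^{2j+2}$ to $\mu$ near the first vertex adds $zK i^{-j}B_{\gamma,0}$ to $B_{\gamma,j}$, where $K$ is real, nonzero and independent of $z$.
\end{lemm}

\begin{proof}
Apply the stationary phase formula \cite[Theorem 7.7.5]{Hor} to \eqref{BB}. The coefficient $B_{\gamma,j}$ involves at most $2(j-k)$ derivatives of $A_k$. Through the amplitude it therefore involves at most $2j+1$ derivatives of the boundary. It involves at most $2j+2$ derivatives of $\LL$, and for $j\geq1$ those of order $2j+2$ occur only in the term
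\[
\frac{i^{-j}B_{\gamma,0}}{2^{j+1}(j+1)!}\,\langle H^{-1}D,D\rangle^{j+1}\LL(S_\gamma),
\]
where $H$ is the Hessian and $D=-i\partial_S$.

Modulo terms of higher order, the perturbation adds $2z\cos\theta(0)\sum_l s_l^{2j+2}$ to $\LL$, where $l$ runs over the $m_q$ visits to the first vertex. We have $(H^{-1})_{11}=1/\Phi''(0)$, since $\Phi''(0)$ is the Schur complement of the block of $H$ in the variables $s_2,\dots,s_n$. By cyclic symmetry, $(H^{-1})_{ll}$ has the same value at every visit. This proves the lemma, with
\[
K=\frac{2m_q\cos\theta(0)\,(2j+2)!}{(j+1)!\,\big(-2\Phi''(0)\big)^{j+1}} .\qedhere
\]
\end{proof}

Any neighborhood of $0$ in $C^\infty$ contains a ball $\{\|\mu\|_{C^N}<2\eta\}$ with $N\ge2$, and we take $\eta$ so small that this ball consists of strictly convex deformations. Section \ref{sec:proof} provides $\mu=\eps\mu_{c(\eps)}$ with $\|\mu\|_{C^N}<\eta$ for which the invariants of the four orbits cancel up to order $N+1$.

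By \eqref{loop} and the sign of $\Phi''(0)$, the number $B_{\gamma_3^+,0}$ is imaginary, $B_{\gamma_3^-,0}$ is real, and neither is zero. Suppose the invariants cancel in all orders below some $j\ge N+2$. By Lemma \ref{top}, there are real numbers $z_j^\pm$ such that adding
\[
z_j^\pm s^{2j+2}\chi(s/\delta_j)
\]
to $\mu$ at the first vertices of $\gamma_3^\pm$ cancels the invariants of order $j$ and leaves the earlier ones unchanged. These numbers do not depend on $\delta_j$. We choose $\delta_j\in(0,1)$ so small that the correction has $C^j$ norm at most $2^{-j}\eta$.

The sum of all the corrections converges in $C^\infty$ and has $C^N$ norm less than $\eta$. Each invariant is affected by only finitely many of them, so in the limiting domain the invariants cancel in every order. After one application of Lemma \ref{sard}, condition $(\ast)$ holds and every coefficient in \eqref{expansion} vanishes. Hence $w_\Omega$ is $C^\infty$ near $L$. \qed

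\end{document}
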